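\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\map}{\dashrightarrow}
\newcommand{\into}{\hookrightarrow}

\begin{document}

\title{Embeddings of Moishezon manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Moishezon manifold of dimension $n$ is a hypersurface in a smooth Moishezon compactification of $\CC^{n+1}$. We also determine which smooth compactifications of a subvariety of $\CC^N$ extend to smooth compactifications of $\CC^N$.
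\end{abstract}

\maketitle

\tableofcontents

A {\it Moishezon manifold} is a compact, connected complex manifold with as many algebraically independent meromorphic functions as its dimension. Equivalently, it is a smooth, proper, irreducible algebraic space over $\CC$; see (\ref{basic}.1). By a {\it smooth compactification} of a smooth algebraic space $U$ we mean a Moishezon manifold that contains $U$ as a Zariski open subspace.

Every projective manifold lies in some $\PP^N$, but a non-projective Moishezon manifold comes with no obvious ambient space. We prove that a rational one always exists, and that 1 extra dimension is enough.

The results are stated in Section~\ref{sec.1}, and Section~\ref{sec.2} collects the known facts that we use. The ambient space is built in Sections~\ref{sec.3}--\ref{sec.4}, and the embedding theorems are derived in Section~\ref{sec.5}.

\section{The embedding problem}\label{sec.1}

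A Moishezon manifold that embeds into a K\"ahler manifold is projective \cite{Moi66}. So in general the ambient space cannot be $\PP^N$, but one can still ask it to be birational to $\PP^N$.

\begin{ques}\label{main.ques}
Is every Moishezon manifold a submanifold of a rational Moishezon manifold?
\end{ques}

{\it Comments \ref{main.ques}.1.} We do not know of a printed statement of the question in this form. The closest earlier results known to us concern schemes and toric ambient spaces. By \cite{Wlo93}, every normal variety embeds into a toric prevariety, and for smooth varieties the prevariety can be chosen smooth \cite{Hau02}. However, \cite{Wlo93} also shows that a {\em separated} toric ambient space exists iff any 2 points have a common affine neighborhood. This fails for Hironaka's smooth, complete threefold \cite[App.B.3.4.1]{Har77}. A Moishezon manifold that is not a scheme, as in \cite[App.B.3.4.2]{Har77}, lies in no prevariety at all.

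We do not treat singular spaces. There are proper surfaces that lie in no smooth scheme \cite{Hor71}.

\begin{thm}\label{hyp.thm}
Let $X$ be a Moishezon manifold of dimension $n$. Then there is a smooth compactification $W$ of $\A^{n+1}$ such that $X$ is isomorphic to a hypersurface of $W$ that meets $\A^{n+1}$.

If $X$ is a scheme (resp.\ projective), then $W$ can be chosen to be a scheme (resp.\ projective).
\end{thm}

{\it Comments \ref{hyp.thm}.1.} Submanifolds of Moishezon manifolds are Moishezon, so this property characterizes Moishezon manifolds among compact, connected complex manifolds.

It is classical that $X$ is birational to a hypersurface in $\PP^{n+1}$. Embedded resolution then places {\em some} projective model of $X$ in a blow-up of $\PP^{n+1}$. The problem is to get $X$ itself.

\medskip

The key step is the following extension theorem.

\begin{thm}\label{ext.thm}
Let $X^\circ\subsetneq \A^N$ be a smooth, irreducible, closed subvariety and $X$ a smooth compactification of $X^\circ$. The following are equivalent.
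\begin{enumerate}
\item There is a smooth compactification $W$ of $\A^N$ such that $X^\circ\into \A^N$ extends to a closed embedding $X\into W$.
\item The normal bundle of $X^\circ\subset\A^N$ extends to a vector bundle on $X$.
\end{enumerate}
\end{thm}

{\it Comments \ref{ext.thm}.3.} Condition (2) always holds for hypersurfaces and complete intersections. No positivity or negativity is required of the extension.

\medskip

The same method shows that, in any birational class, there is no difference between birational and biregular embeddings.

\begin{thm}\label{bir.thm}
Let $V$ be a smooth variety, $Z\subsetneq V$ a closed subvariety and $X$ a Moishezon manifold birational to $Z$. Then there are a Moishezon manifold $W$ and a birational map $\phi:V\map W$ such that
\begin{enumerate}
\item $\phi$ is an isomorphism near the generic point of $Z$, and
\item the birational transform of $Z$ is isomorphic to $X$.
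\end{enumerate}
If $X$ is a scheme (resp.\ projective), then $W$ can be chosen to be a scheme (resp.\ projective).
\end{thm}

\begin{cor}\label{fib.cor}
Let $X$ be a Moishezon manifold of dimension $n$, $V$ a smooth variety of dimension $\geq n+2$ and $v\in V$ a closed point. Then there are a smooth algebraic space $W$ and a proper, birational morphism $g:W\to V$ such that $g^{-1}(v)$ contains a submanifold isomorphic to $X$.
\end{cor}

{\it Comments \ref{fib.cor}.1.} Conversely, the fibers of a proper, bimeromorphic morphism are Moishezon; see \cite[Cor.16]{Kol22}. Thus a compact, connected $n$-dimensional complex manifold is Moishezon iff it lies in a fiber of a modification of $\CC^{n+2}$. The bound $n+2$ is sharp, since exceptional divisors over a smooth variety are ruled \cite[VI.1.2]{Kol96}.

\begin{rem}
The plan is to glue a tubular neighborhood of $X$ to $\A^N$. The exponential map of the normal bundle of $X^\circ$ is \'etale near the zero section. It is usually not injective on any Zariski open set, so gluing along it tends to give a non-separated space. We twist the normal bundle by $-kD$, where $D:=X\setminus X^\circ$ and $k\gg 1$. The tube then becomes so thin at infinity that it does not meet itself there, and this is enough for separatedness.

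The tools are not new. Push-outs of \'etale morphisms along open embeddings are studied in \cite{Ryd11}; we need a criterion for them to be separated (\ref{glue.lem}). The twist is an affine modification in the sense of \cite{KZ99}, and the estimate in (\ref{arc.lem}) is the usual uniqueness argument of Hensel's lemma.
\end{rem}

\section{Algebraic spaces}\label{sec.2}

All algebraic spaces are of finite type over $\CC$. They are not assumed to be separated. A {\it variety} is a separated, integral scheme.

\begin{say}[Standard facts]\label{basic} We use the following.
\begin{enumerate}
\item Analytification identifies smooth, proper, irreducible algebraic spaces with Moishezon manifolds \cite[Thm.7.3]{Art70}.
\item Let $R\to Z\times Z$ be an \'etale equivalence relation on an algebraic space $Z$. Then $Z/R$ is an algebraic space and $Z\to Z/R$ is \'etale and surjective. The quotient is separated iff $R\to Z\times Z$ is a closed embedding.
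\item A separated algebraic space with a quasi-finite morphism to a quasi-projective scheme is a quasi-projective scheme.
\item A smooth, separated, irreducible algebraic space has a dense, affine, open subscheme. The complement of any such subscheme is a divisor.
\item Let $U$ be a smooth, separated, irreducible algebraic space, $S$ a variety and $U\to S$ a morphism. Then $U$ is an open subspace of a smooth, irreducible algebraic space $\bar U$ that is proper over $S$. If $U$ is a scheme (resp.\ quasi-projective), then $\bar U$ can be chosen to be a scheme (resp.\ projective over $S$).
\end{enumerate}

{\it References.} For (2--3) and the first part of (4) see \cite[Chap.II]{Knu71}; (3) is a form of Zariski's main theorem. The second part of (4) can be checked on an affine \'etale chart. There the preimage of the open subscheme is again affine, so its complement has pure codimension 1.

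For (5), first compactify using \cite[Thm.1.2.1]{CLO12}, Nagata's theorem for schemes, or a projective closure. Then resolve the singularities, leaving the smooth locus unchanged. The resolution of \cite[Thm.3.36]{Kol07} is projective and commutes with \'etale morphisms, so it applies to algebraic spaces.
\end{say}

The next observation is well known.

\begin{lem}\label{hyp.lem}
Every variety of dimension $n$ has a dense, open subset that is isomorphic to a closed hypersurface in $\A^{n+1}$.
\end{lem}

Proof. Let $U$ be a dense, affine, open subset and $\CC[x_1,\dots,x_n]\subset \OO(U)$ a Noether normalization. Choose $z\in\OO(U)$ that generates the function field of $U$ over $\CC(x_1,\dots,x_n)$. There is a nonzero $\delta\in\CC[x_1,\dots,x_n]$ such that
$$
\OO(U)[\delta^{-1}]=\CC[x_1,\dots,x_n,z,\delta^{-1}].
$$
Let $B$ be the subalgebra generated by $x_1,\dots,x_n$ and $y:=z+\delta^{-1}$. Since $z$ is integral over $B$, so is $\delta^{-1}=y-z$. Multiplying an integral equation of degree $d$ by $\delta^{d-1}$ shows that $\delta^{-1}\in B$. Hence $z\in B$, and $B=\OO(U)[\delta^{-1}]$ has $n+1$ generators. \qed

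\section{Gluing along \'etale morphisms}\label{sec.3}

Set $O:=\CC[[s]]$ and $K:=\CC((s))$. Let $T$ be an algebraic space and $E\subset T$ a closed subspace. An {\it arc tending to $E$} is a point $\gamma\in T(O)$ whose special point is in $E$ and whose generic point $\gamma_K$ is in $T\setminus E$.

\begin{lem}\label{glue.lem}
Let $T, A$ be separated algebraic spaces, $E\subset T$ a reduced, closed subspace and $\psi:T\setminus E\to A$ an \'etale morphism. Then there are an algebraic space $U$, containing $A$ as an open subspace, and an \'etale morphism $\pi:T\to U$ such that
\begin{enumerate}
\item $\pi^{-1}(A)=T\setminus E$, and $\pi$ agrees with $\psi$ there, and
\item $\pi$ maps $E$ isomorphically onto $U\setminus A$.
\end{enumerate}
Moreover, $U$ is separated if the following hold for all arcs $\gamma,\gamma'$ tending to $E$.
\begin{enumerate}\setcounter{enumi}{2}
\item The point $\psi(\gamma_K)\in A(K)$ is not in $A(O)$.
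\item If $\psi(\gamma_K)=\psi(\gamma'_K)$ then $\gamma_K=\gamma'_K$.
\end{enumerate}
\end{lem}

Proof. Set $Z:=T\amalg A$ and $Z^\circ:=Z\setminus E$. Together, $\psi$ and the identity of $A$ give a separated, \'etale surjection $Z^\circ\to A$. So the diagonal is open and closed in $Z^\circ\times_AZ^\circ$; let $R^*$ be its complement. Then
$$
R:=\Delta_Z\amalg R^*\longrightarrow Z\times Z
$$
is an \'etale equivalence relation on $Z$. Both $Z^\circ$ and $E$ are $R$-invariant. The induced relation is $Z^\circ\times_AZ^\circ$ on $Z^\circ$, and it is trivial on $E$. Thus $U:=Z/R$ satisfies (1--2).

The diagonal $\Delta_Z$ is closed and disjoint from $R^*$. By (\ref{basic}.2), it remains to show that (3--4) force $R^*$ to be closed in $Z\times Z$. It is closed in $Z^\circ\times Z^\circ$ since $A$ is separated.

If it is not closed in $Z\times Z$, then there are $\gamma,\gamma'\in Z(O)$ such that $(\gamma_K,\gamma'_K)\in R^*(K)$ and one of them, say $\gamma$, tends to $E$. By (3), the common image of $\gamma_K$ and $\gamma'_K$ is not in $A(O)$. Therefore the special point of $\gamma'$ is not in $Z^\circ$; that is, $\gamma'$ also tends to $E$. Now (4) gives that $\gamma_K=\gamma'_K$. This is impossible since $R^*$ is disjoint from the diagonal. \qed

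\section{Thin tubular neighborhoods}\label{sec.4}

\begin{say}[The exponential map]\label{exp.say}
Let $X^\circ\subsetneq\A^N$ be a smooth, irreducible, closed subvariety, whose ideal is generated by $F=(F_1,\dots,F_m)$. The Jacobian matrix gives a map $dF:\OO_{X^\circ}^N\to\OO_{X^\circ}^m$ of constant rank, whose kernel is the tangent bundle of $X^\circ$. Since $X^\circ$ is affine, the kernel and the image of $dF$ are direct summands. So there is an $N\times m$ matrix $B$ of polynomials such that, for $x\in X^\circ$,
$$
P(x):=B(x)\cdot dF(x)
\eqno{(\ref{exp.say}.1)}
$$
is a projection whose kernel is the tangent space at $x$. We identify the total space of the normal bundle with
$$
T^\circ:=\{(x,t)\in X^\circ\times\A^N: P(x)t=t\},
$$
and define
$$
\psi:T^\circ\to\A^N\quad\mbox{by}\quad \psi(x,t):=x+t.
\eqno{(\ref{exp.say}.2)}
$$

Note that $\psi$ is \'etale along the zero section. In particular, the zero section is open in $\psi^{-1}(X^\circ)$. So the rest of $\psi^{-1}(X^\circ)$, and the locus where $\psi$ is not \'etale, are closed subsets of the affine variety $T^\circ$ that are disjoint from the zero section. We fix a function $u\in\OO(T^\circ)$ that vanishes on both of these sets and equals 1 on the zero section.
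\end{say}

\begin{say}[Twisting at infinity]\label{twist.say}
Let $X$ be a smooth compactification of $X^\circ$, and assume that the normal bundle extends to a vector bundle $\NN$ on $X$. By (\ref{basic}.4), $D:=X\setminus X^\circ$ is a reduced Cartier divisor.

For $k\geq 1$ let $p:T_k\to X$ be the total space of $\NN(-kD)$. We identify $X$ with the zero section and set $E:=p^{-1}(D)$. Then $T_k$ is smooth, separated and irreducible, and $T_k\setminus E=T^\circ$ for every $k$.

\medskip
{\it Claim \ref{twist.say}.1.} Let $G\in\OO(T^\circ)$ be a function that vanishes on the zero section. Then, for $k\gg1$, $G$ is regular on $T_k$ and vanishes on $X\cup E$.
\medskip

Proof. Write $G$ as a finite sum $\sum_{d\geq 1}G_d$, where $G_d$ is a section of $\operatorname{Sym}^d\NN^*$ over $X^\circ$. Choose $k$ larger than the pole orders of all the $G_d$ along $D$. Then $G_d$ is a section of $\operatorname{Sym}^d\bigl(\NN^*(kD)\bigr)$ over $X$ that vanishes along $D$. \qed
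\medskip

In what follows we apply (\ref{twist.say}.1) to finitely many functions, all of which are chosen independently of $k$.
\end{say}

\begin{lem}\label{arc.lem}
For $k\gg 1$, the map $\psi$ satisfies {\rm (\ref{glue.lem}.3--4)} for all arcs in $T_k$ tending to $E$.
\end{lem}

Proof. We use the $s$-adic absolute value on $K$, and the maximum norm on vectors and matrices. If $Q$ is a complex polynomial of degree $\leq d$, $\rho\geq1$ and $|x|,|x'|\leq\rho$, then the ultrametric inequality gives that
$$
\begin{array}{l}
|Q(x)|\leq\rho^d,\qquad |Q(x')-Q(x)|\leq\rho^d|x'-x|,\quad\mbox{and}\\[1ex]
|Q(x')-Q(x)-dQ(x)(x'-x)|\leq\rho^d|x'-x|^2.
\end{array}
\eqno{(\ref{arc.lem}.1)}
$$
Let $e$ be a bound for the degrees of the $F_i$ and of the entries of $B$. By (\ref{twist.say}.1) we may assume that all the functions $x_i^{2e}t_j$ are regular on $T_k$ and vanish on $E$.

Let $\gamma$ be an arc tending to $E$ and write $\gamma_K=(x,t)$. We claim that
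$$
|x|>1\quad\mbox{and}\quad |x|^{2e}|t|<1.
\eqno{(\ref{arc.lem}.2)}
$$
The second inequality holds by the choice of $k$. If $|x|\leq 1$ then $x\in X^\circ(O)$, since $X^\circ$ is closed in $\A^N$. As $X$ is separated, this $O$-point equals $p\circ\gamma$. But the special point of $p\circ\gamma$ is in $D$, a contradiction.

In particular $|t|<1$, hence $|x+t|=|x|>1$. This proves (\ref{glue.lem}.3).

Next let $\gamma'$ be another arc tending to $E$, with $\gamma'_K=(x',t')$, and assume that $x+t=x'+t'$. Then $\rho:=|x|=|x'|$. Set
$$
\xi:=|x'-x|=|t-t'|\quad\mbox{and}\quad\tau:=\max\{|t|,|t'|\}.
$$
Thus $\xi\leq\tau$, and $\rho^{2e}\tau<1$ by (\ref{arc.lem}.2). Using $P(x)t=t$ and $P(x')t'=t'$ we get that
$$
x'-x=t-t'=P(x)(x'-x)+\bigl(P(x)-P(x')\bigr)t'.
\eqno{(\ref{arc.lem}.3)}
$$
Since $F(x)=F(x')=0$, (\ref{arc.lem}.1) shows that $|dF(x)(x'-x)|\leq\rho^e\xi^2$. So, by (\ref{exp.say}.1), the first term on the right of (\ref{arc.lem}.3) has norm $\leq\rho^{2e}\xi^2$. The second term has norm $\leq\rho^{2e}\xi\tau$. Therefore
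$$
\xi\leq(\rho^{2e}\tau)\,\xi .
$$
Thus $\xi=0$, proving (\ref{glue.lem}.4). \qed

\begin{prop}\label{main.prop}
Use the notation of {\rm (\ref{exp.say}--\ref{twist.say})}. For $k\gg1$ there are a smooth, separated, irreducible algebraic space $U$ containing $\A^N$ as an open subspace, an open subspace $T\subset T_k$ containing $X\cup E$, and an \'etale morphism $\pi:T\to U$ such that
\begin{enumerate}
\item $\pi^{-1}(\A^N)=T\setminus E$, and $\pi$ agrees with $\psi$ there,
\item $\pi$ maps $E$ isomorphically onto $U\setminus\A^N$, and
\item $\pi|_X:X\to U$ is a closed embedding.
\end{enumerate}
\end{prop}

Proof. By (\ref{twist.say}.1), applied to $u-1$, the function $u$ is regular on $T_k$ and equals 1 on $X\cup E$. Set $T:=(u\neq0)\subset T_k$. Then $\psi$ is \'etale on $T\setminus E$, so (\ref{glue.lem}) gives $U$ and $\pi$ satisfying (1--2). The space $U$ is smooth since it has an \'etale cover by $T\amalg\A^N$. It is irreducible since $\A^N$ is dense in it, and separated by (\ref{arc.lem}).

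By the choice of $u$, the preimage of $X^\circ\subset\A^N$ in $T\setminus E$ is the zero section. Thus the closed subspace $X\amalg X^\circ\subset T\amalg\A^N$ is invariant under the equivalence relation that defines $U$. It descends to a closed subspace $X_U\subset U$. The map $X\to X_U$ is \'etale, and bijective on $\CC$-points by (1--2). So it is an isomorphism. \qed

\medskip

From now on we view $X$ and $E$ also as subspaces of $U$.

\begin{say}[Proof of (\ref{ext.thm})]
If $X\into W$ is as in (\ref{ext.thm}.1), then its normal bundle is the required extension. Conversely, given $\NN$, take $U$ as in (\ref{main.prop}) and let $W$ be a smooth compactification of $U$, which exists by (\ref{basic}.5). Since $X$ is proper, it is closed in $W$. \qed
\end{say}

\section{Complete intersections}\label{sec.5}

For the other theorems we may shrink $X^\circ$, so it is enough to understand complete intersections.

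\begin{say}[Equations of $X$ in $U$]\label{eq.say}
Assume that $dF_1,\dots,dF_m$ are linearly independent at every point of $X^\circ$. The functions $y_i:=dF_i(x)t$ trivialize the normal bundle, and we take $\NN:=\OO_X^m$. If $\eta$ is an \'etale local equation of $D$, then the $w_i:=y_i/\eta^k$ are fiber coordinates on $T_k$.

By Taylor's formula $F_i\circ\psi=y_i+\sum_jG_{ij}y_j$, where the $G_{ij}\in\OO(T^\circ)$ vanish on the zero section. Thus
$$
\eta^{-k}\cdot(F_i\circ\psi)=w_i+\textstyle{\sum_j}G_{ij}w_j,
$$
and, for $k\gg1$, the $G_{ij}$ are regular on $T_k$ and vanish on $X\cup E$. So $F_i$ defines a section $\sigma_i\in H^0\bigl(U,\OO_U(-kE)\bigr)$, and these sections have the following properties.
\begin{enumerate}
\item They vanish on $X$, and their differentials are independent along $X$.
\item They restrict to linear coordinates on each fiber of $p:E\to D$.
\end{enumerate}
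\end{say}

\begin{prop}\label{qp.prop}
In the setting of {\rm (\ref{eq.say})}, let $X^\circ\subset X'\subset X$ be a quasi-projective, open subscheme. Assume that there is an ample divisor $H\geq 0$ on $X'$ whose support is contained in $D$. Then, for $k\gg 1$, the open subspace
$$
U':=\A^N\cup p^{-1}(D\cap X')\subset U
$$
is a quasi-projective scheme.
\end{prop}

Proof. Write $D':=D\cap X'$ and $E':=p^{-1}(D')$. Choose $c\geq 0$ such that the coordinate functions $x_1,\dots,x_N$ of $X^\circ$ are sections of $\OO_{X'}(cD')$. For $l\gg1$, the effective divisors
$$
H_1:=lH+cD'\quad\mbox{and}\quad H_2:=H_1+D'
$$
are very ample. For $a=1,2$ choose finitely many
$$
f_{aj}\in H^0\bigl(X',\OO_{X'}(H_a)\bigr)\subset\OO(X^\circ)
$$
that define an embedding $\phi_a:X'\into\PP^{N_a}$, and include $1,x_1,\dots,x_N$ among them. Lift the $f_{aj}$ to polynomials $\tilde f_{aj}$ on $\A^N$, lifting $1,x_1,\dots,x_N$ to themselves. By (\ref{twist.say}.1), for $k\gg1$,
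$$
\psi^*\tilde f_{aj}-p^*f_{aj}\quad\mbox{is regular on $T_k$ and vanishes on $E$.}
\eqno{(\ref{qp.prop}.1)}
$$

The divisor $p^*H_a$ is supported on $E'$. So, by (\ref{main.prop}.1--2), it is the pull-back of a divisor $\tilde H_a$ on $U'$ that is supported on $E'$. By (\ref{qp.prop}.1) the $\tilde f_{aj}$ are sections of $\OO_{U'}(\tilde H_a)$, and they agree with the $p^*f_{aj}$ on $E'$. Thus they have no common zeros on $E'$. They have none on $\A^N$ since 1 is among them. We get a morphism
$$
\Phi:U'\to\PP^{N_1}\times\PP^{N_2},
$$
which is injective on $\A^N$ and agrees with $(\phi_1,\phi_2)\circ p$ on $E'$.

Since $\tilde H_2-\tilde H_1=E'$, we have $\Phi^*\OO(k,-k)\cong\OO_{U'}(-kE')$. Therefore the sections $\sigma_1,\dots,\sigma_m$ lift $\Phi$ to a morphism $\Psi$ from $U'$ to the total space of $\OO(k,-k)^{m}$, which is quasi-projective. The map $\Psi$ is injective on $\A^N$, and also on $E'$ by (\ref{eq.say}.2). So it is quasi-finite, and (\ref{basic}.3) applies. \qed

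\begin{say}[Choosing $X^\circ$]\label{choice.say}
Given a Moishezon manifold $X$, we fix a dense, open subscheme $X^*\subset X$ as follows.
\begin{enumerate}
\item If $X$ is projective, let $X^*$ be the complement of a hyperplane section $H$.
\item If $X$ is a non-projective scheme, cover it by finitely many nonempty, affine, open subsets $X_\alpha$ and set $X^*:=\cap_\alpha X_\alpha$.
\item Otherwise let $X^*$ be any dense, open subscheme.
\end{enumerate}
Assume that $X^\circ\subset X^*$ is a complete intersection as in (\ref{eq.say}), and that $k\gg1$. In case (1), $U$ is quasi-projective by (\ref{qp.prop}). In case (2) we apply (\ref{qp.prop}) to each $X_\alpha$ with $H=0$, and conclude that $U$ is a scheme.
\end{say}

\begin{say}[Proof of (\ref{hyp.thm})]
By (\ref{hyp.lem}) there is a dense, open $X^\circ\subset X^*$ that is isomorphic to a smooth, closed hypersurface in $\A^{n+1}$. We are in the setting of (\ref{eq.say}) with $m=1$. So (\ref{main.prop}) gives a smooth, separated $U\supset\A^{n+1}$ in which the closure of $X^\circ$ is $X$. Let $W$ be a smooth compactification of $U$. By (\ref{choice.say}) and (\ref{basic}.5), we can choose $W$ to be a scheme (resp.\ projective) if $X$ is. \qed
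\end{say}

\begin{say}[Proof of (\ref{bir.thm})]\label{bir.pf}
We may replace $V$ by an affine neighborhood of the generic point of $Z$. Choose a closed embedding $V\subset\A^{N-1}$. The local rings of $\A^{N-1}$ and of $V$ at the generic point of $Z$ are regular. Hence there are polynomials $F_2,\dots,F_m$ that form a regular system of parameters of the first ring, such that $F_2,\dots,F_q$ define $V$ there, for some $1\leq q<m$.

Choose a polynomial $\delta$, not identically zero on $Z$, such that the following hold over $(\delta\neq0)$.
\begin{enumerate}
\item $F_2,\dots,F_q$ generate the ideal of $V$, and $F_2,\dots,F_m$ the ideal of $Z$.
\item The given birational map identifies $Z\cap(\delta\neq0)$ with an open subset $X^\circ\subset X^*$.
\end{enumerate}
Add a new variable $x_N$ and set $F_1:=x_N\delta-1$. Then
$$
X^\circ=(F_1=\cdots=F_m=0)\ \subset\ V^\circ:=(F_1=\cdots=F_q=0)\ \subset\ \A^N
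$$
are smooth complete intersections, and $V^\circ\cong V\cap(\delta\neq0)$.

Take $U\supset\A^N$ as in (\ref{main.prop}) and (\ref{eq.say}). By (\ref{eq.say}.1), the subspace
$$
(\sigma_1=\cdots=\sigma_q=0)\subset U
$$
contains $X$ and is smooth along it. Let $Y$ be the connected component of its smooth locus that contains $X$. Then $Y$ is smooth, separated and irreducible, $Y\cap\A^N=V^\circ$, and the closure of $X^\circ$ in $Y$ is $X$.

Any smooth compactification $W$ of $Y$ satisfies (\ref{bir.thm}.1--2). The last assertion again follows from (\ref{choice.say}) and (\ref{basic}.5). \qed
\end{say}

\begin{say}[Proof of (\ref{fib.cor})]
Let $V_0\subset V$ be an affine neighborhood of $v$, and $z_1,\dots,z_r$ generators of $\OO(V_0)$ that vanish at $v$. The exceptional divisor of the blow-up $B_vV_0$ is a projective space of dimension $\geq n+1$. By (\ref{hyp.lem}) it contains a subvariety $Z$ that is birational to $X$.

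Apply the construction of (\ref{bir.pf}) to $Z\subset B_vV_0$. The $z_i$ pull back to functions on $V^\circ$ that vanish on $X^\circ$. Lift them to polynomials $\tilde z_i$ on $\A^N$. Then the $\psi^*\tilde z_i$ vanish on the zero section. By (\ref{twist.say}.1), for $k\gg1$ the $\tilde z_i$ are regular on $U$ and vanish on $X$.

Thus $V^\circ\to V_0$ extends to a birational morphism $Y\to V_0\subset V$ that maps $X$ to $v$. Finally (\ref{basic}.5) extends $Y\to V$ to a proper, birational morphism $g:W\to V$ with $W$ smooth. \qed
\end{say}

\end{document}
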